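\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}

\begin{document}
\title{Gravitational instantons with integrable conformal geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all non-flat hyper-K\"ahler gravitational instantons whose conformal geodesic flow is completely integrable with first integrals polynomial in the velocity. There are exactly two: Taub--NUT, where integrability was proved by Dunajski and Tod, and Eguchi--Hanson, where we supply the missing first integral. For compact, ALE and ALF instantons the list is unchanged if real-analytic integrals are allowed. We also show that the geodesic flow of the Atiyah--Hitchin metric is not integrable, and that the geodesic flow of every simply connected instanton with $b_2\geq 2$ has positive entropy.
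\end{abstract}
\maketitle

\section{Introduction}

Most known integrable geodesic flows owe their first integrals to Killing tensors. Among hyper-K\"ahler four-manifolds the standard examples are the Gibbons--Hawking metrics with one or two centres \cite{GR}. With more centres integrability is not expected \cite{GRG}, and for the Atiyah--Hitchin metric the question was raised in \cite{VB}.

A conformal structure has its own distinguished curves, the conformal geodesics or circles \cite{BE}. For a Ricci-flat metric they are the solutions of
\begin{equation}\label{circ}
\nabla_u a=-|a|^2u,\qquad a=\nabla_uu,\qquad |u|=1 .
\end{equation}
Conformal Killing--Yano (CKY) two-forms give first integrals of this system \cite{Tod,GST}. Suppose that $(M,g)$ is hyper-K\"ahler with K\"ahler forms $\Omega^i$. For $c\in\R^3$ put $\Omega_c=\sum c_i\Omega^i$ and $g(X,J_cY)=\Omega_c(X,Y)$. Dunajski and Tod \cite{DT} showed that the solutions of (\ref{circ}) are the unit speed solutions of the Lorentz force equations
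\begin{equation}\label{lor}
\nabla_uu=J_cu,\qquad c\in\R^3 .
\end{equation}
They proved that (\ref{lor}) is completely integrable on the Taub--NUT manifold. On Eguchi--Hanson they integrated two special families of solutions, and left the general case open.

For each $c$ the system (\ref{lor}) is Hamiltonian on $TM$, with $H=|u|^2/2$ and the canonical symplectic form twisted by $\Omega_c$. A \emph{complete set} will mean four functionally independent first integrals in involution. We call the conformal geodesic flow \emph{completely integrable} if for every $c$ there is a complete set polynomial in $u$, as there is in \cite{DT}. A \emph{gravitational instanton} will be a complete connected hyper-K\"ahler four-manifold, possibly compact, with square-integrable curvature.

\begin{theo}\label{main}
The conformal geodesic flow on a non-flat gravitational instanton is completely integrable if and only if the instanton is Taub--NUT or Eguchi--Hanson.

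On any other non-flat instanton, the values of $c$ which admit a complete set of polynomial integrals lie in a plane through the origin.
\end{theo}

In particular the two-centre Taub--NUT metric has an integrable geodesic flow, but a non-integrable conformal geodesic flow. In most cases we can also dispense with the polynomial assumption.

\begin{theo}\label{main2}
Let $M$ be a non-flat gravitational instanton other than Taub--NUT and Eguchi--Hanson.
\begin{itemize}
\item[(a)] If $M$ is simply connected and $b_2(M)\geq2$, then its geodesic flow has an invariant probability measure of positive entropy. It has no complete set of real-analytic integrals, even on the complement of the zero section.
\item[(b)] If $M$ is compact, ALE or ALF, then for some $c$ there is no complete set of real-analytic integrals on $TM$.
\end{itemize}
\end{theo}

Part (a) follows the route from loop space homology to entropy due to Gromov, Yomdin and Paternain \cite{G1,Y,P}, which Bolotin and Negrini \cite{BN} applied to the related $n$-centre problem. On a closed manifold analytic integrability forces zero entropy, as was recently proved by Liu, Liu and Zhang \cite{LLZ} and by Chen and Jiang \cite{CJ}. The $K3$ case of (a) follows from these works. We need versions of both steps without compactness.

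In \S\ref{s2} we collect facts about instantons and polynomial integrals. In \S\ref{sEH} we prove integrability on Eguchi--Hanson. In \S\ref{sW} we find a local obstruction in terms of the Weyl tensor, and in \S\ref{sALF} we treat the ALF instantons with $b_2\leq1$. The instantons of slower volume growth are treated in \S\ref{sALG}, and those with $b_2\geq2$ in \S\ref{sent}. The theorems are deduced in \S\ref{sproof}. Appendix A contains the zero entropy lemma.

\section{Circles on hyper-K\"ahler four-manifolds}\label{s2}

We orient $M$ so that the $\Omega^i$ are self-dual. The curvature is then a symmetric trace-free endomorphism $W$ of $\Lambda^2_-$. The metric is real-analytic, since it is Einstein.

\subsection{Gravitational instantons}\label{class}
We shall use the following classification. A compact non-flat instanton is a $K3$ surface. A non-compact one has a single end, asymptotic to a model of type ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$ \cite{SZ}. In each case the curvature and its derivatives tend to zero at infinity.

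The ALE instantons are simply connected, and the only non-flat one with $b_2\leq1$ is Eguchi--Hanson \cite{Kr}. The non-flat ALF instantons are of type $A_k$ or $D_k$ with $k\geq0$, and have $b_2=k$ \cite{Mi,CC}. Type $A_k$ is the Taub--NUT metric with $k+1$ centres. All are simply connected except $D_0$, the Atiyah--Hitchin manifold, whose double cover is of type $D_1$. An ALF instanton of given type is determined by the classes $[\Omega^i]$ and the length of the circle at infinity \cite[Corollary 1.4]{CC}.

\subsection{First integrals}
Let $\mathcal P_d$ be the space of first integrals of (\ref{lor}) of degree at most $d$ in $u$. Write $F=\sum_{j\le d}F_j$, where $F_j$ is a symmetric tensor of rank $j$. Then $F\in\mathcal P_d$ if and only if the symmetrised derivative of each $F_j$ equals $-(J_cu)\cdot\p_uF_{j+1}$.

The usual prolongation of the Killing equation now expresses $\nabla^{j+1}F_j$ through derivatives of $F_j$ and $F_{j+1}$ of order at most $j$. Thus the tensors $\nabla^iF_j$ with $i\leq j$ satisfy a closed linear system. Its coefficients are universal polynomials in $J_c$, the curvature and its derivatives. It follows that $F$ is analytic, and is determined by the $d$-jets of the $F_j$ at one point.

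\begin{lemma}\label{count}
\begin{itemize}
\item[(i)] If a subspace $\mathcal A\subset\mathcal P_d$ contains at most $r$ functionally independent elements, then $\dim\mathcal A\leq\binom{2d+r}{r}$.
\item[(ii)] A complete polynomial set exists if and only if, for some $C>0$ and all large $d$, the space $\mathcal P_d$ has a Poisson-commutative subspace of dimension at least $Cd^4$.
\item[(iii)] If a complete polynomial set exists for some $c$, then one exists for $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Near a point $(x_0,u_0)$ where the differentials of $\mathcal A$ have maximal rank, all its elements are functions of $r$ coordinates. If the bound fails, some non-zero $F\in\mathcal A$ vanishes there to order greater than $2d$. As $F$ has degree at most $d$ in $u$, all the $F_j$ have zero $d$-jet at $x_0$. Hence $F=0$, a contradiction.

(ii) The polynomials in a complete set give such subspaces. The converse follows from (i).

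(iii) The top-degree parts of the elements of a commutative subspace are commuting Killing tensors. They span a space of the same dimension, so (ii) applies.
\end{proof}

We shall also use \emph{Ziglin's lemma} \cite{Z}: given $n$ functionally independent analytic germs at a point, there are $n$ polynomials in these germs whose lowest-order Taylor terms are algebraically independent.

\section{Circles on Eguchi--Hanson}\label{sEH}

Let $\sigma_i$ be left-invariant one-forms on $SO(3)$ with $d\sigma_1=-\sigma_2\wedge\sigma_3$ and cyclic permutations. Put $w=\cosh\rho$ and $s=\sinh\rho$. Up to scale, the Eguchi--Hanson metric has the orthonormal coframe
\[
e^1=\tfrac12\sqrt w\,\sigma_1,\quad e^2=\tfrac12\sqrt w\,\sigma_2,\quad e^3=\frac{s}{2\sqrt w}\,\sigma_3,\quad e^4=\tfrac12\sqrt w\,d\rho ,
\]
where $w$ is the square of the usual radial coordinate. With $\Omega^i=e^i\wedge e^4+\frac12\varepsilon^{ijk}e^j\wedge e^k$ we have
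\[
\Omega_c=d\Phi,\qquad \Phi=\gamma_1s\,\sigma_1+\gamma_2s\,\sigma_2+\gamma_3w\,\sigma_3,\qquad \gamma=-c/4 .
\]
The action of $SO(3)$ preserves $\Omega_c$. Its moment map gives three first integrals $\mathcal J_i$ of degree one in $u$, as in \cite{DT}.

Let $K$ be the Killing vector dual to $\sigma_3$, and let $\Sigma=e^1\wedge e^2-e^3\wedge e^4$. This form is smooth across the bolt $\rho=0$, because $\Sigma=w^2(\Omega^3+dK^\flat)$. The metric $w^{-2}g$ is K\"ahler with K\"ahler form $w^{-2}\Sigma$, so $w\Sigma$ is a CKY two-form. The integral which it yields by \cite{Tod} is the one needed, even though $K$ does not preserve a general $\Omega_c$.

\begin{prop}\label{pEH}
For every $c$, the function
\[
\mathcal W=w\,\Sigma(u,J_cu)-4|u|^2g(K,u)
\]
is a first integral on the Eguchi--Hanson manifold, and $H,\mathcal W,|\mathcal J|^2,\mathcal J_3$ form a complete set. If $c\ne0$, all conformal geodesics are bounded, and the generic motion is quasi-periodic on three-tori.
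\end{prop}

\begin{proof}
We check the conservation of $\mathcal W$ directly. Let $p$ and $\pi_i$ be the canonical momenta corresponding to $d\rho$ and $\sigma_i$. They satisfy $\{p,\rho\}=1$ and $\{\pi_1,\pi_2\}=\pi_3$ cyclically, and $\dot F=\{H,F\}$. Put
\[
k_1=\pi_1-\gamma_1s,\quad k_2=\pi_2-\gamma_2s,\quad k_3=\pi_3-\gamma_3w=g(K,u),\quad n=wk_3/s .
\]
The frame components of $u$ are $2w^{-1/2}(k_1,k_2,n,p)$. On the level $H=E$, let a prime denote $\frac w4\frac{d}{dt}$. This is the derivative along the flow of $\frac12(k_1^2+k_2^2+n^2+p^2)-\frac14Ew$. With $\theta=k_3/s^2$, Hamilton's equations give
\begin{align*}
k_1'&=w(-\gamma_1p-\gamma_3k_2+\gamma_2n)+\theta k_2,\\
k_2'&=w(-\gamma_2p+\gamma_3k_1-\gamma_1n)-\theta k_1,\\
k_3'&=s(-\gamma_3p-\gamma_2k_1+\gamma_1k_2),\\
n'&=w(-\gamma_3p-\gamma_2k_1+\gamma_1k_2)-\theta p,\\
p'&=w(\gamma_1k_1+\gamma_2k_2+\gamma_3n)+\theta n+\tfrac14Es .
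\end{align*}
Introduce
\[
\Psi=\begin{pmatrix}k_1+ik_2\\ n-ip\end{pmatrix},\qquad
G=\begin{pmatrix}\gamma_3&-\gamma_1-i\gamma_2\\-\gamma_1+i\gamma_2&-\gamma_3\end{pmatrix}.
\]
The equations become
\[
\Psi'=i(wG-\theta)\Psi-\frac{iEs}{4}\begin{pmatrix}0\\1\end{pmatrix},\qquad k_3'=-s\,\mathrm{Im}\,(G\Psi)_2 .
\]
Since $G$ is constant and Hermitian,
\[
(\Psi^\dagger G\Psi)'=-\tfrac12Es\,\mathrm{Im}\,(G\Psi)_2=\tfrac12Ek_3' .
\]
Expanding in components gives $w\Sigma(u,J_cu)=16\Psi^\dagger G\Psi$. Hence $\mathcal W=16(\Psi^\dagger G\Psi-\frac12Hk_3)$ is conserved.

Both $H$ and $\mathcal W$ are $SO(3)$-invariant, so they commute with the $\mathcal J_i$. The top-degree parts of $H,\mathcal W,\mathcal J_i$ are $H$, $-8H\,g(K,u)$ and the three momenta of the $SO(3)$ action. These five functions are independent, which gives the complete set.

Finally $|\mathcal J|=|\pi|\geq|\gamma|s-\sqrt{Ew/2}$. If $c\neq0$, the common level sets of the five integrals are therefore compact. A generic one carries the three independent commuting Hamiltonian fields of $H,\mathcal W,|\mathcal J|^2$, so its components are tori with linear flow.
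\end{proof}

\section{Small circles and the Weyl tensor}\label{sW}

Slow solutions of (\ref{lor}) are small circles. The plane of such a circle precesses like an Euler top governed by $W$, while its centre drifts on a longer time scale. The quartic term of the normal form below appears, for almost K\"ahler manifolds, in \cite{BBS}. The obstruction comes from the next order.

\begin{prop}\label{pW}
Let $x_0$ be a point of a hyper-K\"ahler four-manifold where the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $W$ are distinct, and let $c\neq0$. If (\ref{lor}) has a complete set of analytic integrals near $(x_0,0)\in TM$, then $\langle d\lambda_1\wedge d\lambda_2,\Omega_c\rangle=0$ at $x_0$.
\end{prop}

\begin{proof}
Rescaling time, we assume that $|c|=1$ and write $J=J_c$. Choose an orthonormal frame near $x_0$ in which the $\Omega^i$ are constant and $W$ is diagonal.

\emph{The normal form.} The zero section is a symplectic submanifold of $TM$. By the symplectic neighbourhood theorem there are coordinates $X=x+O(|u|)$ and $v=u+O(|u|^2)$ in which the symplectic form is the sum of $\pm\Omega_c(X)$ and a constant form in $v$. Then $H=\mu+O(|v|^3)$, where $\mu=|v|^2/2$ generates $v\mapsto e^{tJ}v$. Birkhoff normalisation in powers of $v$ is a formal canonical transformation which gives
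\[
H=\mu+h,\qquad \{\mu,h\}=0,\qquad h=h_4(X,v)+O(|v|^6).
\]
The polynomials in $v$ which commute with $\mu$ are generated by $\mu$ and the components $n_1,n_2,n_3$ of the anti-self-dual part of $v\wedge Jv$. We normalise these so that $\sum n_i^2=\mu^2$. Up to a constant factor they have the brackets of $\mathfrak{so}(3)$.

To identify $h_4$, note that $H$ and $h$ have the same time-$2\pi$ map. Along a solution of (\ref{lor}), $u(t)$ is $e^{tJ}$ applied to the parallel transport of $u(0)$. Up to $O(|u|^3)$ the curve is a circle of radius $|u|$ in the plane $u\wedge Ju$. Therefore $u(2\pi)=u\pm\pi R(u,Ju)u+O(|u|^4)$. The vector field $R(v,Jv)v$ is Hamiltonian, with Hamiltonian proportional to $g(R(v,Jv)Jv,v)$. So, after multiplying the $\lambda_i$ by a non-zero constant,
\[
h_4=\sum_i\lambda_i(X)\,n_i^2 .
\]

\emph{Lowest terms of the integrals.} Take $X$ to be Darboux coordinates centred at $x_0$, and grade series by total degree in $(X,v)$. The terms of $h$ of degrees four and five are
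\[
\eta=\sum\lambda_i(x_0)n_i^2,\qquad \zeta=\sum\ell_i(X)n_i^2,
\]
where the linear function $\ell_i$ is $d\lambda_i(x_0)$.

Let $F=F_k+F_{k+1}+\dots$ be a first integral. Decompose it into eigenvectors of $\{\mu,\cdot\}$. Since $\{h,\cdot\}$ preserves the eigenspaces and raises degree, only the eigenvalue zero occurs. So $F$ commutes with both $\mu$ and $h$, and
\[
\{\eta,F_k\}=0,\qquad \{\eta,F_{k+1}\}+\{\zeta,F_k\}=0 .
\]
The flow of $\eta$ is an Euler top in $n$. Near a generic closed orbit the first equation gives $F_k=f(X,\mu,\eta)$. Put $b_i=\{\ell_i,f\}_X$, the bracket being taken in $X$ at fixed $\mu,\eta$. The second equation becomes
\[
\sum b_in_i^2=-\{\eta,F_{k+1}\}+f_\eta\{\eta,\zeta\}.
\]
The quantities $b_i$ and $f_\eta$ are constant on the orbit. Hence $\sum b_in_i^2=\dot P$ there, for a polynomial $P(n)$.

We claim that $b_i=0$. The orbit lies on the complex curve $\sum n_i^2=\mu^2$, $\sum\lambda_in_i^2=\eta$. This curve is smooth and irreducible, so the identity holds on all of it. Changing the signs of two of the $n_i$ preserves the curve and the flow, and we may average $P$ over these changes.

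On the curve each $n_i^2$ is a non-constant affine function of $z=n_1^2$. With $y=n_1n_2n_3$ we therefore have $y^2=C(z)$, where $C$ is a cubic, and $\dot z=\kappa y$ with $\kappa\neq0$. The averaged polynomial is $P=P_0(z)+yP_1(z)$, and
\[
\dot P=\kappa\big(yP_0'+CP_1'+\tfrac12C'P_1\big).
\]
If $P_1\neq0$, the last two terms together have degree $\deg P_1+2$. But $\sum b_in_i^2$ is affine in $z$. So $P_1=P_0'=0$, and $\sum b_in_i^2$ vanishes on the curve. This means that $b_i=\beta(\mu^2\lambda_i-\eta)$ for some $\beta$. Now $\sum\ell_i=0$ gives $\sum b_i=0$, while $\sum\lambda_i=0$ and generically $\eta\neq0$. Thus $\beta=0$, proving the claim.

\emph{Conclusion.} By Ziglin's lemma we may take four commuting integrals whose lowest terms $f_\alpha(X,\mu,\eta)$ are independent. These terms commute, so $\{f_\alpha,f_\beta\}_X=0$. At a generic point their $X$-differentials span a space of dimension at least two, which is therefore a Lagrangian plane. Since $\{\ell_i,f_\alpha\}_X=0$, this plane contains $\ell_1$ and $\ell_2$. Hence $\{\ell_1,\ell_2\}_X=0$, which is the assertion.
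\end{proof}

\section{Circles on ALF instantons}\label{sALF}

\subsection{The Atiyah--Hitchin manifold}
The double cover of the Atiyah--Hitchin manifold has the $SO(3)$-invariant metric
\[
g=d\rho^2+a_1^2\sigma_1^2+a_2^2\sigma_2^2+a_3^2\sigma_3^2,\qquad \rho\geq0 .
\]
We need two of its properties \cite{AH}. First, as $\rho\to\infty$ we have $a_1^2,a_2^2\to\infty$, while $a_3^2$ has a finite positive limit. Second, the orbit $\rho=0$ is a two-sphere, whose isotropy group consists of the rotations about the first axis. The rotation $R$ through $\pi/2$ about this axis acts as $-1$ on the normal plane.

\begin{prop}\label{pAH}
Every $SO(3)$-invariant Killing tensor of this metric is a polynomial in $H$ and $|L|^2$, where $L$ is the angular momentum. The geodesic flow has no complete set of real-analytic integrals on $TM$.
\end{prop}

\begin{proof}
Let $\gamma(\rho)$, $\rho\in\R$, be the geodesic normal to the orbits along which the metric is diagonal. For $\rho\neq0$, a covector at $\gamma(\rho)$ is determined by $L\in\R^3$ and its component $p$ along $\gamma$. An invariant Killing tensor of degree $d$ restricts to
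\[
G=\sum_{i\geq j}p^{d-i}P_i(\rho,L),\qquad P_j\neq0 .
\]
Here $P_i$ is homogeneous of degree $i$ in $L$, with coefficients meromorphic in $\rho\in\R$. For $\rho>0$ we have $2H=p^2+h$, where $h=\sum L_i^2/a_i^2$. The terms of degrees $j$ and $j+1$ in $L$ in the equation $\{H,G\}=0$ give
\begin{equation}\label{AHeq}
\p_\rho P_j=0,\qquad \p_\rho P_{j+1}=-\tfrac12\{h,P_j\},
\end{equation}
where the bracket is that of $\mathfrak{so}(3)$. Thus $P_j$ is independent of $\rho$ on the whole real line.

The $a_i^2$ are bounded below on $\rho\geq1$. So if $|L|\leq\epsilon$ is small, $p$ never vanishes along a unit speed geodesic in this region. Every such geodesic therefore meets $\rho=1$, and $G$ is bounded on the set of all of them. By homogeneity, $G(\rho,1,L)$ is bounded for $\rho\geq1$ and $|L|\leq\epsilon$. Hence the coefficients of $P_{j+1}$ are bounded. Letting $\rho\to\infty$ in (\ref{AHeq}) now gives $\{L_3^2,P_j\}=0$. So $P_j$ is invariant under rotations about the third axis.

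The isometry $R$ gives $G(\rho,p,L)=G(-\rho,-p,RL)$, whence $P_j(RL)=(-1)^{d-j}P_j(L)$. It follows that $P_j$ is also invariant under rotations about the second axis. Therefore $P_j=\kappa|L|^j$, and both $j$ and $d-j$ are even. Subtracting $\kappa|L|^j(2H)^{(d-j)/2}$ from $G$ raises $j$. The first statement follows by induction.

Suppose that there is a complete analytic set. The terms of its Taylor series in $u$ are Killing tensors. Choose a finite-dimensional invariant space $E$ of Killing tensors which contains $H$ and the $L_i$ and has the largest possible functional rank. Let $\Theta:TM\to E^*$ be the evaluation map. At a generic point near the zero section, $\ker d\Theta$ is annihilated by the differentials of the complete set, and so is isotropic.

Let $Y$ be the four-dimensional level set of $(H,L)$ through such a point. Invariant polynomials separate the orbits in $E^*$, and by the first statement they are constant on $\Theta(Y)$. Hence $\Theta(Y)$ lies in one orbit of the circle fixing $L$. So $TY$ is spanned by $\ker d\Theta$ and the Hamiltonian field of $|L|^2$, and this field is symplectically orthogonal to $TY$. Thus $Y$ is Lagrangian. This is impossible, because the $L_i$ do not commute.
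\end{proof}

\subsection{Instantons of type $A_1$ and $D_1$}

\begin{prop}\label{pALF}
Let $M$ be an ALF instanton with $b_2=1$. Suppose that $d\lambda_1\wedge d\lambda_2=0$ wherever the eigenvalues of $W$ are distinct. Then $M$ is the double cover of the Atiyah--Hitchin manifold.
\end{prop}

\begin{proof}
In the $D_1$ case we work on the double cover of the end. By \cite[Theorem 1.1 and \S4]{CC}, the $\Omega^i$ are asymptotic to the K\"ahler forms of the Gibbons--Hawking metric with potential $1+m/r$, where $m\neq0$. The $j$th derivative of the error is $O(r^{-3-j})$.

The $j$th Lie derivative of the error along the circle action of the model is then also $O(r^{-3-j})$. So the $\Omega^i$ differ from their circle averages by $O(r^{-\infty})$, with all derivatives. Use the moment maps $x^i$ of the averaged forms as coordinates on the base. These forms become $dx^i\wedge\vartheta+\sum_j B^{ij}*dx^j$, where the connection $\vartheta$ is chosen to make $B$ symmetric. The relations $\Omega^i\wedge\Omega^j\propto\delta^{ij}$ and $d\Omega^i=0$ give $B^{ij}=V\delta^{ij}$ and $d\vartheta=*dV$, up to $O(r^{-\infty})$. Thus $V$ is harmonic to this accuracy. After a translation,
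\[
V=1+\frac mr+\frac{Q(x)}{r^5}+O(r^{-4}),
\]
where $Q$ is a trace-free quadratic form.

\emph{The form $Q$ vanishes.} The curvature of a Gibbons--Hawking metric is a constant multiple of the trace-free part of $V\p_i\p_j(V^{-2})$. With $\nu=x/r$, this gives, up to a constant factor,
\[
W_{ij}=\frac{m(3\nu_i\nu_j-\delta_{ij})}{(r+m)^3}+\p_i\p_j\frac{Q(x)}{r^5}+O(r^{-6}).
\]
For large $r$ there is a simple eigenvalue $\lambda_3\sim 2mr^{-3}$. Its level sets are connected, and $r$ varies by $O(1)$ on each. The other two eigenvalues satisfy
\[
(\lambda_1-\lambda_2)^2=r^{-10}\big(\kappa|Q_\nu|^2+O(r^{-1})\big),\qquad\kappa>0,
\]
where $Q_\nu$ is the trace-free part of the restriction of $Q$ to $\nu^\perp$.

By hypothesis, the smooth function $(\lambda_1-\lambda_2)^2$ is constant on the level sets of $\lambda_3$. So $|Q_\nu|$ is independent of $\nu$. Taking $\nu$ along the three axes of $Q$, we see that the three distances between the eigenvalues of $Q$ are equal. Hence $Q=0$.

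\emph{The periods vanish.} The end has no real cohomology in degrees one and two. So $\Omega^i=d\alpha^i$ on the end, and the intersection form is defined and non-degenerate on $H^2(M)$. Stokes' theorem gives
\[
[\Omega^i]\cdot[\Omega^j]=\int_{r\leq T}\Omega^i\wedge\Omega^j-\int_{r=T}\alpha^i\wedge\Omega^j .
\]
The first term is a multiple of $\delta^{ij}$, and the second does not depend on the choice of primitives.

Since $Q=0$, in a suitable gauge the $\Omega^i$ differ from those of the potential $1+m/r$ by $O(r^{-4})$. Integrating radially from infinity, we can arrange that the $\alpha^i$ differ by $O(r^{-3})$ from model primitives of size $O(r)$. The boundary has volume $O(T^2)$, so the second term is within $O(T^{-1})$ of its value for the model. That value is a multiple of $\delta^{ij}$ by rotational symmetry.

Thus the matrix $[\Omega^i]\cdot[\Omega^j]$ is scalar. It has rank at most $b_2=1$, so it is zero, and all the $[\Omega^i]$ vanish. This excludes type $A_1$, where these classes measure the separation of the two centres. On the Atiyah--Hitchin double cover the classes do vanish, since $SO(3)$ rotates the $\Omega^i$. The uniqueness statement in \S\ref{class} completes the proof.
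\end{proof}

\section{Circles on ALG and ALH instantons}\label{sALG}

\begin{prop}\label{pALG}
Let $M$ be of type ALG, ALG$^*$, ALH or ALH$^*$. The values of $c$ which admit a complete polynomial set lie in a plane through the origin.
\end{prop}

\begin{proof}
Multiplying $g$ by a constant does not change (\ref{lor}). We claim that there are points $x_j\to\infty$ and constant rescalings with two properties. Local covers of $M$ around $x_j$ converge smoothly to flat $\R^4$, and two sequences of deck transformations converge to linearly independent translations.

For ALG and ALH this is immediate, since the models are flat and locally have a two-torus factor. The starred models are Gibbons--Hawking metrics over $\R^2\times S^1$ (modulo $\mathbb Z_2$) and over $\R\times T^2$, with $V$ growing logarithmically and linearly respectively. Divide the metric by $V(x_j)$. Then a circle in the base and a suitable multiple of the fibre give the two translations. This proves the claim.

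Let $\Pi$ be the plane spanned by the translations. The linear function $c\mapsto\Omega_c|_\Pi$ is non-zero, because a simple bivector has a non-zero self-dual part. Suppose that $\Omega_c|_\Pi\neq0$ and that a complete polynomial set exists.

Fix a large $d$ and a commutative subspace of $\mathcal P_d$ of dimension at least $Cd^4$. Lift it to the covers, and choose bases which are orthonormal with respect to the $d$-jets at $x_j$. The coefficients of the prolonged system of \S\ref{s2} converge, so a subsequence of the bases converges smoothly. The limit is a commutative space of integrals on $\R^4$, of the same dimension, and it is invariant under both translations.

On $\R^4$ the prolonged system shows, by descending induction, that the $F_j$ are polynomial in $x$. So the limit integrals are invariant under all translations along $\Pi$. In the coordinates $X=x-J_c^{-1}u$ and $u$, the symplectic form is the sum of $\pm\Omega_c$ in $X$ and a constant form in $u$. As $\Pi$ is a symplectic plane, the $\Pi$-invariant functions are the functions on a symplectic space of dimension six. At most three commuting ones are independent. For large $d$ this contradicts Lemma \ref{count}(i).
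\end{proof}

\section{Instantons with $b_2\geq2$}\label{sent}

Let $\phi_t$ be the geodesic flow on the unit tangent bundle $N$, equipped with the Sasaki metric.

\begin{prop}\label{pent}
If $M$ is a simply connected instanton with $b_2\geq2$, then $\phi_1$ has an ergodic invariant probability measure of positive entropy.
\end{prop}

\begin{proof}
\emph{Volume growth.} Either $M$ is a $K3$ surface, or it has the homotopy type of a finite complex with no cohomology above degree three. A rationally elliptic space satisfies Poincar\'e duality, and in formal dimension four its Betti numbers sum to at most $16$. So $M$ is rationally hyperbolic, and the sums $\sum_{i\leq n}b_i(\Omega M)$ for its loop space grow exponentially \cite{FHT}.

By Gromov's theorem \cite{G1}, the homology of $\Omega M$ in degrees at most $n$ is carried by loops of length $O(n)$. In the non-compact case we apply the theorem to the double of a compact core, and then fold the double onto the core. Fix $x\in M$. By Morse theory, the number of geodesics of length at most $T$ from $x$ to $y$ has an exponential lower bound, uniform over almost all $y$ in the unit ball about $x$. The integral of this number over $y$ is at most $\int_0^T\mathrm{vol}\,\phi_t(N_x)\,dt$, where $N_x$ is the unit sphere at $x$ (see \cite{P}). Hence
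\[
v:=\limsup_{t\to\infty}t^{-1}\log\mathrm{vol}\,\phi_t(N_x)>0 .
\]

\emph{Entropy.} Let $h_0$ be the topological entropy of $\phi_1$ on the one-point compactification $\widehat N$ of $N$. We show that $v\leq h_0$.

Fix positive integers $r,\tau$ and put $f=\phi_\tau$. The curvature and its derivatives are bounded. So $\|df\|\leq e^{b\tau}$ for a constant $b$, and the higher derivatives of $f$ are bounded. The curvature also tends to zero, so the Jacobi equation gives $\|df\|\leq2+2\tau$ outside a compact set $N_0$. Let $N_1$ be a compact set containing the unit neighbourhood of $f(N_0)$.

Define a \emph{cell at $z\in N$} to be a map $\exp_z(\epsilon\sigma)$, where $\sigma:[0,1]^3\to T_zN$ has $\sigma(0)=0$ and its derivatives of orders $1,\dots,r$ are bounded by $1$. Take $\epsilon$ so small that, in these rescaled charts, the derivatives of $f$ of orders $1,\dots,r$ near $z$ are bounded by $2\|df_z\|$. There is a constant $C=C(r)$ such that, for every cell at $z$:
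\begin{enumerate}
\item its image under $f$ is covered by $C\|df_z\|^3$ cells;
\item the part of its image in a given $\epsilon$-ball centred in $N_1$ is covered by $C\|df_z\|^{3/r}$ cells.
\end{enumerate}
The first statement follows by subdividing the cube. The second is Yomdin's local reparametrisation lemma \cite{Y,G2}.

Cover $\widehat N$ by $\widehat N\setminus N_1$ and finitely many such balls. The orbit segments of $f$ of length $n$ are accounted for by $\exp(n\tau h_0+o(n))$ itineraries with respect to this cover. Follow $N_x$ along one itinerary, using (2) at a step into a ball and (1) at a step into $\widehat N\setminus N_1$. In the latter case only cells with $z\notin N_0$ contribute. Each step therefore multiplies the number of cells by at most $C\max(e^{3b\tau/r},(2+2\tau)^3)$. Cells have bounded volume, so
\[
v\leq h_0+\frac{\log C}{\tau}+\max\Big(\frac{3b}{r},\frac{3\log(2+2\tau)}{\tau}\Big).
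\]
Letting $\tau\to\infty$ and then $r\to\infty$ gives $h_0\geq v>0$.

The variational principle now provides an ergodic measure of positive entropy on $\widehat N$. It is not the point mass at infinity, so it is carried by $N$.
\end{proof}

\section{Proofs of the theorems}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a) follows from Proposition \ref{pent} and Lemma \ref{zero} below. For (b), the classification in \S\ref{class} and part (a) leave only the types $A_1$, $D_1$ and $D_0$. Integrals lift to covers, so we may assume that $M$ is of type $A_1$ or $D_1$.

If $M$ is the Atiyah--Hitchin double cover, we apply Proposition \ref{pAH}. Otherwise, Proposition \ref{pALF} gives a point with distinct eigenvalues at which $d\lambda_1\wedge d\lambda_2\neq0$. This two-form is simple, so its self-dual part is non-zero. By Proposition \ref{pW}, every $c$ which admits a complete analytic set lies in the plane orthogonal to that self-dual part.
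\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taub--NUT is completely integrable by \cite[Theorem 1.1]{DT} and Lemma \ref{count}(iii), and Eguchi--Hanson by Proposition \ref{pEH}. Let $M$ be any other non-flat instanton.

If $M$ is not compact, ALE or ALF, then Proposition \ref{pALG} applies. In the remaining cases recall that polynomial integrals are analytic. The preceding proof either confines $c$ to a plane or excludes $c=0$. In the second event, Lemma \ref{count}(iii) excludes every $c$.
\end{proof}

\noindent{\bf Remark.} The polynomial assumption in Theorem \ref{main} is needed only for instantons of at most quadratic volume growth whose universal cover has $b_2\leq1$. The ALG spaces with a fibre of type II$^*$ at infinity are examples. We have not excluded analytic, non-polynomial complete sets on these spaces.

\appendix
\section{Analytic integrals and entropy}

For Hamiltonian flows on compact energy levels the following lemma is the theorem of \cite{LLZ}; see also \cite{CJ}. The use of a minimal analytic carrier together with Ziglin's lemma is as in \cite{LLZ}. We finish with an equicontinuity argument, which needs no compactness.

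\begin{lemma}\label{zero}
Let $f$ be an analytic symplectomorphism of a connected analytic symplectic manifold $(P^{2n},\omega)$. Suppose that $f$ preserves $n$ functionally independent analytic functions $F_i$ in involution. Then every ergodic $f$-invariant probability measure $\nu$ has zero entropy.
\end{lemma}

\begin{proof}
Choose an analytic submanifold $Z$ of least dimension with $\nu(Z)>0$. We may take it to be a ball in a linear subspace of a chart. If $Z$ is a point then $\nu$ is periodic, so assume that $\dim Z>0$.

The zero set of a non-zero analytic function on a connected open subset of $Z$ lies in a countable union of submanifolds of lower dimension, and so is $\nu$-null. Call $k\in\mathbb Z$ a \emph{return} of $z\in Z$ if $f^k$ maps the germ of $Z$ at $z$ onto a germ of $Z$. Applying the last observation to $Z\cap f^{-k}Z$, we see that for almost every $z\in Z$, every $k$ with $f^kz\in Z$ is a return.

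\emph{Leading terms.} For given $d$ and $m$, consider the space of polynomials of degree at most $d$ in the $F_i$ which vanish to order at least $m$ at $z$. It is an invariant measurable function of $z$, so it is almost everywhere constant. These spaces determine whether given lowest-order terms are algebraically independent. By Ziglin's lemma there are therefore polynomials $G_1,\dots,G_n$ in the $F_i$ with the following property. At almost every $z$ they vanish to fixed orders $m_i$, and their Taylor terms $g_i^z$ of order $m_i$ are independent polynomials on $T_zP$.

The derivatives of $G_i$ of order less than $m_i$ vanish almost everywhere on $Z$, hence everywhere on $Z$. So $g_i^z$ is defined for all $z\in Z$, is analytic in $z$, and is invariant under translations along $T_zZ$. The $g_i^z$ commute with each other. By translation invariance they also commute with the linear function $\omega(e,\cdot)$, for each coordinate vector $e$ of $Z$.

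Any $n+1$ commuting polynomials in $2n$ variables are algebraically dependent. Working over the field of meromorphic functions on $Z$ and clearing denominators, we obtain relations
\begin{equation}\label{rel}
\sum_j A_{e,j}\big(z,g^z(w)\big)\,\omega(e,w)^j=0,\qquad w\in T_zP .
\end{equation}
Here the $A_{e,j}(z,y)$ are analytic in $z$ and polynomial in $y$, and the top coefficient is not identically zero.

\emph{Equicontinuity.} Choose a $\nu$-typical $z_0\in Z$ and generic vectors $w_1,\dots,w_{\dim Z}$, constant in the chart. Then the covectors $\omega(\cdot,w_l)$ form a basis of $T^*_{z_0}Z$, and the top coefficients in (\ref{rel}) are non-zero at $(z_0,g^{z_0}(w_l))$. Let $B\subset Z$ be a small ball about $z_0$.

Suppose that $k$ is a return of $z\in B$ with $z'=f^kz\in B$. Put $w_l'=df^kw_l$. Then $g^{z'}(w_l')=g^z(w_l)$, so (\ref{rel}) bounds
\[
\omega(df^{-k}e,w_l)=\omega(e,w_l')
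\]
independently of $k$ and $z$. Exchanging $z$ and $z'$, we conclude that $df^{\pm k}$ are bounded on $TZ$ at these points by a constant $C$.

Let $B'$ be a much smaller ball about $z_0$. If $k$ is a return of $z\in B'$ with $f^kz\in B'$, then $f^k$ maps $B'$ into $B$ and is $C$-Lipschitz on $B'$. To see this, continue along segments from $z$. The derivative bound keeps the image in a compact subset of $B$, and the condition that $k$ be a return is open and closed by analyticity.

\emph{Entropy.} Let $A\subset B'$ be a ball whose boundary in $Z$ is $\nu$-null, and let $\xi=\{A,P\setminus A\}$. Take typical points $z,\tilde z\in B'$ at distance less than $\delta$. Their $\xi$-itineraries can differ only at times $k$ when $f^kz$ lies in the $C\delta$-neighbourhood of $\p A$ in $Z$. By the ergodic theorem, the frequency of these times tends to zero with $\delta$.

So for every $\epsilon>0$ there is a set of positive measure with at most $e^{\epsilon k}$ itineraries of length $k$, for all large $k$. The Shannon--McMillan--Breiman theorem gives $h_\nu(f,\xi)=0$. The Pinsker algebra thus contains all Borel subsets of $B'$. It is invariant and $\nu$ is ergodic, so it contains all Borel sets. Hence $h_\nu(f)=0$.
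\end{proof}

\end{document}
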